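\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\Sp}{\mathbb S}
\newcommand{\vd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\Hess}{\mathrm{Hess}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title{\bf\Large Entropy, Wasserstein distance and Stein discrepancy\\
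on Riemannian manifolds: Ricci versus sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary: 60E15; Secondary: 53C21, 49Q22.
{\it Key words and phrases}. Stein kernel, HSI inequality, Wasserstein distance, Ricci curvature, sectional curvature.}}

\begin{abstract}\noindent
A positive lower bound on the Ricci curvature yields the log-Sobolev and transportation-cost inequalities. We show that it does not yield their refinements by the Stein discrepancy, the HSI and WS inequalities, even with constants depending on the dimension and the volume. Every closed manifold of dimension at least three with $\Ric>K>0$ has arbitrarily small $C^0$ perturbations, still with $\Ric>K$, on which every probability measure is close to one with almost vanishing Stein discrepancy. The Stein kernels in these examples are positive definite. Conversely, for nonnegative kernels, both inequalities hold once the sectional curvature is also bounded below, with no upper bound and no condition on derivatives of the curvature. We also prove existence of Stein kernels on complete manifolds.
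\end{abstract}

\section{Introduction}

Write $\gamma$ for the standard Gaussian measure on $\R^n$. By theorems of Talagrand \cite{Tal} and Gross \cite{Gross}, every probability measure $\nu$ on $\R^n$ satisfies
\begin{equation}\label{classical}
\W_2(\nu,\gamma)^2\le 2H(\nu\,|\,\gamma)\le I(\nu\,|\,\gamma).
\end{equation}
Here and below, for probability measures $\mu$ and $\nu=h\mu$, we use
\begin{enumerate}[1.]
\item the relative entropy $H(\nu\,|\,\mu)=\int h\log h\,\vd\mu$;
\item the Fisher information $I(\nu\,|\,\mu)=\int|\nabla h|^2h^{-1}\,\vd\mu$;
\item the Wasserstein distance $\W_2(\nu,\mu)=\inf_\pi\big(\int d(x,y)^2\,\vd\pi\big)^{1/2}$, where $\pi$ runs over the couplings of $\nu$ and $\mu$.
\end{enumerate}
Ledoux, Nourdin and Peccati \cite{LNP} sharpened \eqref{classical} by means of the Stein discrepancy $S(\nu\,|\,\gamma)$, defined below. Their WS and HSI inequalities read
\begin{equation}\label{LNP}
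\W_2(\nu,\gamma)\le S(\nu\,|\,\gamma),\qquad
H(\nu\,|\,\gamma)\le\frac12S^2(\nu\,|\,\gamma)\log\Big(1+\frac{I(\nu\,|\,\gamma)}{S^2(\nu\,|\,\gamma)}\Big).
\end{equation}
They quantify the principle behind Stein's method: a measure which nearly satisfies the integration by parts formula of $\gamma$ is close to $\gamma$.

Now let $(M,g)$ be a complete connected $n$-dimensional Riemannian manifold, and let $\mu=\e^{-V}\vol$ be a probability measure with $V\in C^2(M)$. Put $\Ric_V=\Ric+\Hess_V$. A \emph{Stein kernel} of a probability measure $\nu$ is a locally $\nu$-integrable symmetric $2$-tensor $\tau$ such that
\begin{equation}\label{stein}
\int\langle\nabla V,\nabla f\rangle\,\vd\nu=\int\langle\tau,\Hess_f\rangle\,\vd\nu,\qquad f\in C_0^\infty(M).
\end{equation}
We set
\[
S^2(\nu\,|\,\mu)=\inf_\tau\int|\tau-\id|_\HS^2\,\vd\nu,\qquad
S_+^2(\nu\,|\,\mu)=\inf_{\tau\ge0}\int|\tau-\id|_\HS^2\,\vd\nu,
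\]
so that $S\le S_+$. For $\tau\ge0$, equation \eqref{stein} says that $\nu$ is infinitesimally invariant for the diffusion with matrix $\tau$ and drift $-\nabla V$. The moment map kernels of Fathi \cite{Fathi}, for instance, are nonnegative.

If $\Ric_V\ge K>0$, then \eqref{classical} extends in the form
\begin{equation}\label{BE}
K\,\W_2(\nu,\mu)^2\le2H(\nu\,|\,\mu)\le K^{-1}I(\nu\,|\,\mu),
\end{equation}
see \cite{BGL,OV}. Cheng, Thalmaier and Wang \cite{CTW} obtained Riemannian versions of \eqref{LNP}. In addition to $\Ric_V\ge K$, they need a bound on the full curvature tensor $R$ and control of $\nabla\Ric_V^\sharp+\vd^*R+R(\nabla V)$. They assume that a Stein kernel exists and leave this question aside. Conditions on $R$ and its derivatives also appear in Thompson's work on Stein's method \cite{Thompson}; see \cite{LLBF} for a related approach and \cite{FM} for non-Gaussian measures on $\R^n$.

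The extra conditions come from Hessian estimates for the heat semigroup. Uniform Hessian estimates cannot be expected from lower curvature bounds, by the examples of De Philippis and N\'u\~nez-Zimbr\'on \cite{DN}. This is an obstacle to one method of proof, and it leaves open whether \eqref{LNP}, like \eqref{BE}, follows from a Ricci bound alone.

We answer this question in the negative, already for the normalized volume $\mu$ of a closed manifold. Let $n\ge3$ and $\eps>0$. Theorem \ref{main} shows that any metric with $\Ric>K>0$ has an arbitrarily small $C^0$ perturbation, still with $\Ric>K$, on which \emph{every} probability measure lies within $\W_2$-distance $\eps$ of a measure $\nu$ satisfying
\[
S_+^2(\nu\,|\,\mu)\le\eps,\qquad H(\nu\,|\,\mu)\ge\frac1\eps+\frac15\log\big(1+I(\nu\,|\,\mu)\big).
\]
Thus neither inequality in \eqref{LNP} holds uniformly, whatever the constants, even among metrics with $\Ric\ge n-1$ that are almost isometric to the unit sphere.

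For nonnegative kernels, the missing hypothesis is a lower bound on the sectional curvature. If $\Ric_V\ge K>0$, $\Sec\ge-\kappa$ and $\Hess_V\ge-\kappa'$ with $\kappa,\kappa'\ge0$, then Theorem \ref{positive} gives
\[
K\,\W_2(\nu,\mu)^2\le CS_+^2(\nu\,|\,\mu),\qquad
H(\nu\,|\,\mu)\le CS_+^2(\nu\,|\,\mu)\log\Big(1+\frac{I(\nu\,|\,\mu)}{KS_+^2(\nu\,|\,\mu)}\Big),
\]
with $C=12+36(n\kappa+\kappa')/K$. When $\kappa=\kappa'=0$, we also obtain a sharp entropy bound which does not involve the Fisher information.

The counterexample starts from a construction of Colding and Naber \cite{CN}, who twisted distance spheres by volume preserving diffeomorphisms to show that angles need not exist in Ricci limit spaces. We use their twist to make geodesics turn, and arrange many turns so that functions with $\Hess_f\le g$ are nearly constant on a ball. Duality then produces Stein kernels. The positive results follow the transport proofs of the HWI inequality \cite{OV,CE}, but keep the full matrix Riccati equation, as is done for other purposes in \cite{ARS,JW}.

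Section 2 contains the geometric construction. Section 3 treats the existence of Stein kernels. The counterexample is completed in Section 4, and the inequalities under a sectional curvature bound are proved in Section 5.

\section{Functions with Hessian bounded from above}

Two metrics $g,g'$ are called \emph{$\eps$-close} if $\e^{-\eps}g\le g'\le\e^{\eps}g$. For $\eps\le1$, the corresponding lengths differ by a factor less than $2$. A metric has \emph{bounded geometry at scale $\rho$}, with constants $(A_l)_{l\ge0}$, if its injectivity radius is at least $\rho/A_0$ and $|\nabla^lR|\le A_l\rho^{-2-l}$ for all $l$.

On $\R^n$, a concave function can have a very negative Laplacian on any given ball. The following theorem produces balls on which this is impossible.

\begin{theorem}\label{trap}
Let $(M,g_0)$ be closed, with $n\ge3$ and $\Ric>K>0$. Let $O\subset M$ be finite and $\eps\in(0,1)$. For all sufficiently small $\rho>0$ there is a smooth metric $g_\rho$ with the following properties.
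\begin{enumerate}[\rm(i)]
\item It is $\eps$-close to $g_0$ and satisfies $\Ric>K$.
\item It has bounded geometry at scale $\rho$, with constants independent of $\rho$.
\item For each $o\in O$ there is a smooth probability density $h_o$ on $(M,g_\rho)$, supported within distance $\rho$ of $o$, such that
\[
\int h_o\,\Delta f\,\vd\vol\ge-\eps\quad\text{for all }f\in C^2(M)\text{ with }\Hess_f\le g_\rho .
\]
\end{enumerate}
\end{theorem}

We prepare the proof with two lemmas on the unit sphere $(\Sp^n,g_S)$. Let $\bar g$ be the round metric of $\Sp^{n-1}$. We write rotationally symmetric metrics as
\begin{equation}\label{gq}
g^q=\frac{\vd s^2}{1-q(s)}+s^2\bar g .
\end{equation}
Planes containing $\partial_s$ have curvature $q'/(2s)$, and planes orthogonal to $\partial_s$ have curvature $q/s^2$. The radial and tangential eigenvalues of $\Ric$ are therefore
\begin{equation}\label{ricq}
(n-1)\frac{q'}{2s}\qquad\text{and}\qquad\frac{q'}{2s}+(n-2)\frac q{s^2}.
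\end{equation}
The choice $q=ks^2$ gives constant curvature $k$.

\subsection{Turning a geodesic}

The first lemma is a compactly supported version of the construction in \cite[Section 3]{CN}. We give a full proof.

\begin{lemma}\label{turn}
Let $n\ge3$, let $B\subset\Sp^n$ be a ball with centre $p$ and radius at most $1/2$, let $v_1\ne v_2$ be unit vectors at $p$, and let $\eps\in(0,1)$. There is a smooth metric $g$ on $B$ with $\Ric\ge1$, which is $\eps$-close to $g_S$ and equals $g_S$ near $\partial B$, such that:
\begin{enumerate}[\rm(i)]
\item each $g_S$-radius of $B$, continued inwards from $\partial B$ as a $g$-geodesic, reaches $p$ after at most twice its original length;
\item the geodesics so obtained from the radii in the directions $v_1$ and $v_2$ arrive at $p$ with opposite velocities.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find a volume preserving flow $\phi_t$ on $\Sp^{n-1}\subset T_p\Sp^n$ with $\phi_1(v_2)=-\phi_1(v_1)$. If $v_2=-v_1$, take the identity. Otherwise let $\Pi$ be the plane spanned by $v_1+v_2$ and a unit vector orthogonal to $v_1,v_2$; this uses $n\ge3$. Write $x=x_\Pi+x_\perp$, and let $\phi_t$ rotate $x_\Pi$ through the angle $t\beta(x_\perp)$. Here $\beta$ is smooth, equal to $0$ at $(v_1-v_2)/2$ and to $\pi$ at $(v_2-v_1)/2$. Then $\phi_1(v_1)=v_1$ and $\phi_1(v_2)=-v_1$. Denote the generator of the flow by $\xi$.

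Write $B=\{s<s_0\}$ as in \eqref{gq}. Given a small $\eta>0$ and a large $T$, let $s_2=s_0/2$, $s_1=\e^{-T}s_2$ and $J=[s_1,s_2]$. Fix a smooth $\chi$ with values in $[0,1]$ which is $1$ on $[0,s_2]$ and $0$ near $s_0$. Choose a smooth nondecreasing $w$ with values in $[0,3]$ which vanishes near $0$ and equals $1+T^{-1}\log(s/s_1)$ on $J$. Put
\[
q=s^2+\eta\chi w .
\]
If $\eta$ is small, independently of $T$, then $q'\ge s$ and $s^2\le q\le1/2$. So $g^q$ has $\Ric\ge1$ by \eqref{ricq}. Over $J$, its radial and tangential Ricci curvatures are at least
\begin{equation}\label{room}
n-1+\frac{\eta}{Ts^2}\qquad\text{and}\qquad n-1+\frac\eta{s^2}.
\end{equation}
Let $t(s)$ be smooth, equal to $1$ for $s\le s_1$ and to $0$ for $s\ge s_2$, with $|st'|+|s^2t''|\le C/T$. Consider
\[
\tilde g=\frac{\vd s^2}{1-q}+s^2\phi_{t(s)}^*\bar g=\vd r^2+g_r,
\]
where $r$ is radial arclength. Away from $J$ this metric is locally isometric to $g^q$.

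Over $J$, the shape operator of the level sets of $r$ is
\[
A=\tfrac12g_r^{-1}\partial_rg_r=\frac{\partial_rs}s\,\id+E,\qquad
E=\tfrac12(\partial_rt)\,\phi_t^*\big(\bar g^{-1}\mathcal L_\xi\bar g\big),
\]
and $\tr E=0$ because $\diver\xi=0$. For tangential $X$ we have
\begin{gather*}
\Ric(\partial_r,\partial_r)=-\partial_r\tr A-\tr A^2,\qquad
\Ric(\partial_r,X)=(\diver_{g_r}A)(X)-X\tr A,\\
\Ric(X,X)=\Ric_{g_r}(X,X)-\big\langle(\partial_rA+(\tr A)A)X,X\big\rangle .
\end{gather*}
Each $g_r$ is round of radius $s$. Relative to the values for $g^q$, these three components thus change by
\[
-\tr E^2=O\Big(\frac1{T^2s^2}\Big),\quad
\diver_{g_r}E=O\Big(\frac1{Ts^2}\Big),\quad
-\partial_rE-(\tr A)E=O\Big(\frac1{Ts^2}\Big),
\]
with constants depending only on $n$ and $\xi$. For $Y=a\partial_r+X$, we obtain from \eqref{room}
\[
s^2\big(\Ric(Y,Y)-(n-1)|Y|^2\big)\ge\Big(\frac\eta T-\frac C{T^2}\Big)a^2-\frac{2C}T|a||X|+\Big(\eta-\frac CT\Big)|X|^2 .
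\]
This is nonnegative once $T\eta^2$ is large.

Let $g$ be the image of $\tilde g$ under $(s,x)\mapsto(s,\phi_{t(s)}x)$, that is,
\[
g=\frac{\vd s^2}{1-q}+s^2\,\big|\vd x-t'(s)\xi\,\vd s\big|_{\bar g}^2 .
\]
It equals $g_S$ near $p$ and near $\partial B$, and differs from $g_S$ by $O(\eta+1/T)$. The curves $s\mapsto(s,\phi_{t(s)}x)$ are $g$-geodesics up to parametrization, of length at most $\sqrt2\,s_0$. Such a curve is the radius in direction $x$ near $\partial B$, and the radius in direction $\phi_1(x)$ near $p$. This gives (i) and (ii).
\end{proof}

\subsection{A gradient estimate}

\begin{lemma}\label{cap}
Let $n\ge3$, let $B_\theta\subset\Sp^n$ be a ball of radius $\theta\le1/2$, and let $\eps,\alpha\in(0,1)$. There is a smooth metric $g$ on $B_\theta$ with $\Ric\ge1$, which is $\eps$-close to $g_S$ and equals $g_S$ near $\partial B_\theta$, such that for $f\in C^2(B_\theta)$,
\[
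\Hess_f\le g\ \text{ on }B_\theta\quad\Longrightarrow\quad|\nabla f|\le\alpha\ \text{ on the concentric ball }B_{\theta/4}.
\]
\end{lemma}

\begin{proof}
\emph{Construction.} Distances and segments in the construction refer to $g_S$. Let $\eta=\min\{\theta,\alpha\}/100$. By central projection of a Euclidean triangulation, cover $B_{\theta/2}$ by a finite complex of geodesic $n$-simplices of diameter at most $\eta$, contained in $B_{3\theta/4}$. Let $F$ be its $(n-1)$-skeleton. For each vertex $z$, choose a segment $\Gamma_z$ of length at most $\eta$ with midpoint $z$. A generic choice of short segments makes them pairwise disjoint, with all endpoints outside $F$ and no three endpoints on a great circle.

Fix a closed smooth curve in $B_\theta$ through all these endpoints. Subdivide it and move the additional division points slightly. For every small $\ell$ this gives a cyclic sequence of distinct points $p_1,\dots,p_N$, containing all the endpoints, such that
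\begin{itemize}
\item $d(p_j,p_{j+1})\le\ell$, and $N\ell$ is bounded independently of $\ell$;
\item no three of the $p_j$ lie on a great circle;
\item no $p_j$ lies on $F$ or in the interior of a segment $\Gamma_z$.
\end{itemize}
Indeed, each additional point only has to avoid a closed nowhere dense set. Fix $\ell\le\eta/2$ so small that $5N\ell^2\le\eta^2$.

Choose disjoint small closed balls in $B_\theta\setminus F$ centred at the $p_j$. We require that the ball about $p_j$ meets one of the segments $\Gamma_z$, $[p_i,p_{i+1}]$, $[p_i,p_{i+2}]$ only if $p_j$ is an endpoint of it. In this ball apply Lemma \ref{turn}, with $v_1,v_2$ pointing to $p_{j+1},p_{j+2}$. Let $g$ be the resulting metric. It is round near $F$, and it has two further properties:
\begin{enumerate}[(a)]
\item each $p_j$ lies on a $g$-geodesic of length at most $6\ell$ from $p_{j+1}$ to $p_{j+2}$;
\item each vertex $z$ lies on a $g$-geodesic of length at most $2\eta$ joining two of the $p_j$.
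\end{enumerate}

\emph{Values at the points $p_j$.} Let $\Hess_f\le g$, and normalize $\min_jf(p_j)=0$. Along a geodesic of length $l$, the function $f$ is at least the smaller of its end values minus $l^2/8$. Put $c_j=\min\{f(p_j),f(p_{j+1})\}$. By (a), $f(p_j)\ge c_{j+1}-5\ell^2$. Since also $f(p_{j+1})\ge c_{j+1}$, we get
\[
c_{j+1}\le c_j+5\ell^2 .
\]
Going round the cycle from an index with $c_j=0$ gives $c_j\le\eta^2$ for all $j$. Hence every point of $B_{\theta/4}$ is within $g_S$-distance $2\eta$ of a point $p$ with $f(p)\le\eta^2$.

\emph{A lower bound.} By (b), $f\ge-\eta^2/2$ at all vertices. The minimum of $f$ over a closed simplex is attained at a point $x$ in the relative interior of some face. If $x$ is not a vertex, join it to a vertex $z$ of this face by a $g$-geodesic of length at most $2\eta$ along which $f$ has zero initial derivative. For a proper face, use the round segment, which lies in $F$. For the full simplex, $\nabla f(x)=0$ and a minimizing geodesic will do. Then $f(z)\le f(x)+2\eta^2$. Consequently $f\ge-3\eta^2$ on $B_{\theta/2}$.

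\emph{The gradient.} Starting from $x\in B_{\theta/3}$, follow the geodesic in direction $-\nabla f(x)$ for length $\eta$. The lower bound gives
\begin{equation}\label{grad}
\eta|\nabla f(x)|\le f(x)+4\eta^2 .
\end{equation}
Let $x\in B_{\theta/4}$, and take $p$ as above, so that $p\in B_{\theta/3}$ and $d_g(x,p)\le4\eta$. By \eqref{grad}, $|\nabla f(p)|\le5\eta$. Hence $f(x)\le\eta^2+20\eta^2+8\eta^2$. Applying \eqref{grad} again yields $|\nabla f(x)|\le33\eta\le\alpha$.
\end{proof}

It remains to place small copies of this ball in $M$.

\begin{proof}[Proof of Theorem \ref{trap}]
Fix $k>k'>K/(n-1)$. All changes take place in disjoint neighbourhoods of the points $o\in O$.

We first make the curvature equal to $k$ near $o$ by a standard cutoff argument. In normal coordinates $x$ at $o$, let $g_k$ be the metric of constant curvature $k$ with the same normal coordinates. Then $g_k-g_0=O(|x|^2)$ and $\partial(g_k-g_0)=O(|x|)$. For small $a>0$, take a function $\zeta$ of $\log|x|$ with values in $[0,1]$, equal to $1$ near $0$ and supported in $\{|x|\le a\}$, such that $|x||\partial\zeta|+|x|^2|\partial^2\zeta|\le a$. The metric $g_1=g_0+\zeta(g_k-g_0)$ satisfies
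\[
\Ric_{g_1}=(1-\zeta)\Ric_{g_0}+\zeta\,\Ric_{g_k}+O(a).
\]
For small $a$ it has $\Ric>K$ and is $\eps/3$-close to $g_0$. On a ball $\{s<s_0\}$ about $o$ it is given by \eqref{gq} with $q=ks^2\le1/4$.

Next we create a rounded cone point. Let $\chi$ be a cutoff function equal to $1$ on $[0,s_0/2]$ and to $0$ near $s_0$. Let $\omega$ be smooth and nondecreasing, with $\omega(t)=t^2$ on $[0,1]$ and $\omega=2$ on $[2,\infty)$. For $\lambda<s_0/4$, replace $q$ by
\[
q=ks^2+\theta^2\chi(s)\,\omega(s/\lambda).
\]
Fix $\theta\le1/4$, independently of $\lambda$, so small that $q'\ge2k's$ and $g^q$ is $\eps/3$-close to $g_1$. Then $\Ric\ge(n-1)k'>K$ by \eqref{ricq}. On $\{s\le\lambda\}$ the curvature is the constant $\rho^{-2}:=k+\theta^2\lambda^{-2}$. Every small $\rho$ arises in this way, and $\lambda\ge\theta\rho$. So this region contains a copy of $(B_\theta,\rho^2g_S)$ centred at $o$.

Replace this copy by $(B_\theta,\rho^2g)$, where $g$ is given by Lemma \ref{cap} with $\eps/3$ in place of $\eps$. The number $\alpha$ is chosen below, independently of $\rho$. This defines $g_\rho$, and (i) holds when $\rho^{-2}>K$.

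The curvature bounds in (ii) hold on $\{s\le\lambda\}$ by scaling. On $\{\lambda\le s<s_0\}$ we have $|s^lq^{(l)}|\le C_l$, hence $|\nabla^lR|\le C_l's^{-2-l}$. Elsewhere the metric does not depend on $\rho$. By (i), balls of radius $\rho$ have volume at least $c\rho^n$. Together with $|R|\le C\rho^{-2}$, this bounds the injectivity radius below by a multiple of $\rho$, see \cite{CGT}.

Finally, fix a nonzero smooth function $\psi\ge0$ supported in $B_{\theta/4}$, and let $h_o$ be its copy near $o$, normalized to have integral $1$. Since $g$ is $1$-close to $g_S$, we have $\int|\nabla h_o|\,\vd\vol\le C_0/\rho$, where $C_0$ depends only on $n$ and $\psi$. If $\Hess_f\le g_\rho$, then Lemma \ref{cap} applied to $\rho^{-2}f$ gives $|\nabla f|\le\alpha\rho$ on the support of $h_o$. Therefore
\[
\int h_o\Delta f\,\vd\vol=-\int\langle\nabla h_o,\nabla f\rangle\,\vd\vol\ge-C_0\alpha,
\]
and (iii) follows by taking $\alpha\le\eps/C_0$.
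\end{proof}

\section{Existence of Stein kernels}

Part (i) of the next theorem extends the Euclidean result of Courtade, Fathi and Pananjady \cite{CFP}, and uses their Hilbert space approach. Its centering condition is void unless $M$ splits off a line.

\begin{theorem}[Existence]\label{existence}
Let $\nu=p\,\vol$ be a probability measure with $p$ continuous and positive.
\begin{enumerate}[\rm(i)]
\item Assume that $\nu$ satisfies a Poincar\'e inequality, that $|\nabla V|\in L^2(\nu)$, and that $\int\langle\nabla V,\nabla a\rangle\,\vd\nu=0$ for every function $a$ with $\Hess_a=0$. Then $\nu$ has a Stein kernel in $L^2(\nu)$.
\item If $M$ is closed and $V,p$ are smooth, then $\nu$ has a positive definite Stein kernel of class $C^2$.
\end{enumerate}
\end{theorem}

Both part (ii) and the counterexample rest on a duality statement with quantitative smoothing. Let $M$ be closed, and let $\Delta=\tr\nabla^2$ act on tensors of any type. For $\delta>0$ put $m=n+1$ and
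\begin{equation}\label{G}
G=(1-\delta^2\Delta)^{-m}=\frac1{n!}\int_0^\infty t^n\e^{-t}\,\e^{\delta^2t\Delta}\,\vd t .
\end{equation}
The operator $G$ is symmetric and commutes with contractions. Since $\e^{t\Delta}$ averages parallel transports along Brownian paths, it contracts $L^1$ and preserves nonnegative symmetric $2$-tensors, and so does $G$. As $2m>n+2$, elliptic regularity shows that $G$ maps finite tensor-valued measures to tensors of class $C^2$.

\begin{proposition}\label{duality}
Let $(M,g)$ be closed, of diameter at most $D$ and with bounded geometry at scale $\rho$. There is $c>0$, depending only on $n$ and $(A_l)$, such that the following holds for $0<\delta\le c\rho^2/D$. Suppose that $u\in C^\infty(M)$ has integral zero and
\[
\int uf\,\vd\vol\le a\quad\text{for all }f\in C^\infty(M)\text{ with }\Hess_f\le g .
\]
Then there is a measure $P$ with values in the nonnegative symmetric $2$-tensors such that $(\tr P)(M)\le2a$ and
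\[
\int\langle GP,\Hess_f\rangle\,\vd\vol=\int(Gu)f\,\vd\vol,\qquad f\in C^\infty(M).
\]
\end{proposition}

\begin{proof}
Constants in this proof depend only on $n$ and $(A_l)$. As $D\ge\rho/A_0$, we may assume $\delta\le\rho$. We claim that for smooth $f$ and $\varphi=Gf$,
\begin{equation}\label{comm}
\|G\,\Hess_f-\Hess_\varphi\|_\infty\le C\delta\rho^{-2}\|\nabla\varphi\|_\infty .
\end{equation}
By scaling it suffices to take $\rho=1$. For a tensor $w_t=\e^{t\Delta}w_0$ and $t\le1$, the interior parabolic estimate gives
\[
|\nabla^lw_t|(x)\le Ct^{-(l+n+2)/2}\int_{t/2}^t\int_{B(x,\sqrt t)}|w_s|\,\vd\vol\,\vd s .
\]
Integrating in $x$ and using the $L^1$ contraction, we get $\|\nabla^l\e^{t\Delta}\|_{L^1\to L^1}\le C(t\wedge1)^{-l/2}$ for all $t>0$. By \eqref{G} and duality,
\begin{equation}\label{Gl}
\|G\nabla^lB\|_\infty\le C\delta^{-l}\|B\|_\infty,\qquad 0\le l\le2m-1,
\end{equation}
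for tensors $B$ of any fixed type. Now
\[
G\,\Hess_f-\Hess_\varphi=\sum_{i=1}^m\binom mi(-\delta^2)^i\,G\big(\nabla^2\Delta^i-\Delta^i\nabla^2\big)\varphi .
\]
The Ricci identity gives $(\nabla^2\Delta-\Delta\nabla^2)\varphi=R*\nabla^2\varphi+\nabla R*\nabla\varphi$, where $*$ denotes a sum of contractions. By induction and the Leibniz rule, $(\nabla^2\Delta^i-\Delta^i\nabla^2)\varphi$ is a sum of contractions of terms $\nabla^l(B\otimes\nabla\varphi)$. Here $l\le2i-1$, and $B$ is a polynomial in $R$ and its derivatives. Thus \eqref{Gl} implies \eqref{comm}.

For a continuous symmetric $2$-tensor $B$, let $N(B)$ be the least $\lambda\ge0$ with $B\le\lambda g$ on $M$. This functional is sublinear. Put $\lambda=N(\Hess_\varphi)$. Geodesics from a minimum point show that $\varphi-\min\varphi\le\lambda D^2/2$. Geodesics in direction $-\nabla\varphi$ show that $|\nabla\varphi|^2\le2\lambda(\varphi-\min\varphi)$. Hence $\|\nabla\varphi\|_\infty\le\lambda D$. For small $c$, \eqref{comm} now gives $\lambda\le N(G\,\Hess_f)+\lambda/2$. Consequently
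\[
\int(Gu)f\,\vd\vol=\int u\varphi\,\vd\vol\le a\lambda\le2a\,N(G\,\Hess_f).
\]
So $G\,\Hess_f\mapsto\int(Gu)f\,\vd\vol$ is a well-defined linear functional dominated by $2aN$. By the Hahn--Banach theorem it extends, with the same domination, to all continuous symmetric $2$-tensors. The extension is nonpositive on nonpositive tensors, and its value at $g$ is at most $2a$. The Riesz theorem and the symmetry of $G$ give the required $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
(i) Let $\mathcal G$ be the closure of $\{\nabla f:f\in C_0^\infty(M)\}$ in the space $W^{1,2}(\nu)$ of vector fields, and let $\mathcal G_0$ consist of its parallel elements. Each of these is an $L^2_{\rm loc}$ limit of gradients, so it equals $\nabla a$ for some $a$ with $\Hess_a=0$. We claim that
\begin{equation}\label{korn}
\|X\|_{L^2(\nu)}\le C\|\nabla X\|_{L^2(\nu)}\quad\text{for all $X\in\mathcal G$ which are $L^2(\nu)$-orthogonal to $\mathcal G_0$}.
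\end{equation}
Otherwise there are such fields $X_j$ with $\|X_j\|_{L^2(\nu)}=1$ and $\nabla X_j\to0$ in $L^2(\nu)$. Since $|\nabla|X_j||\le|\nabla X_j|$, the Poincar\'e inequality gives $|X_j|\to1$ in $L^2(\nu)$. A subsequence converges weakly, and by Rellich's theorem almost everywhere, to some $X\in\mathcal G_0$. Then $|X|=1$ and $X\perp\mathcal G_0$, a contradiction.

By \eqref{korn} and the centering condition, $\Hess_f\mapsto\int\langle\nabla V,\nabla f\rangle\,\vd\nu$ is bounded for the $L^2(\nu)$ norm. Any symmetric tensor representing this functional is a Stein kernel.

(ii) Take $\rho=1$ and $\delta$ small, and let $u=-(1-\delta^2\Delta)^m\diver(p\nabla V)$. Functions with $\Hess_f\le g$ have oscillation at most $D^2/2$, so Proposition \ref{duality} applies with $a=D^2\|u\|_{L^1}$. Since $\int\Delta f\,\vd\vol=0$, the tensor $\tau=(GP+g)/p$ satisfies \eqref{stein}.
\end{proof}

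\section{The HSI and WS inequalities: lower Ricci bounds}

In this section $M$ is closed and $\mu$ is the normalized volume of the metric under consideration. Thus \eqref{stein} reads $\int\langle\tau,\Hess_f\rangle\,\vd\nu=0$. The following is the main result of the paper.

\begin{theorem}\label{main}
Let $(M,g_0)$ be closed, with $n\ge3$ and $\Ric>K>0$, and let $\eps\in(0,1)$. There is a smooth metric $g$, which is $\eps$-close to $g_0$ and has $\Ric>K$, such that the following holds on $(M,g)$. For every probability measure $\eta$ there are a probability measure $\nu$ with positive $C^2$ density and a $C^2$ Stein kernel $\tau$ of $\nu$ such that
\begin{enumerate}[\rm(i)]
\item $0<\tau\le\id$ and $\int\tr(\id-\tau)\,\vd\nu\le\eps$; in particular $S^2(\nu\,|\,\mu)\le S_+^2(\nu\,|\,\mu)\le\eps$;
\item $\W_2(\nu,\eta)\le\eps$;
\item $H(\nu\,|\,\mu)\ge\eps^{-1}+\frac15\log\big(1+I(\nu\,|\,\mu)\big)$.
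\end{enumerate}
\end{theorem}

\begin{proof}
Let $D$ be twice the diameter of $g_0$, and let $O$ be a finite $\eps/4$-dense subset of $(M,g_0)$. Choose $a>0$ with $2na\le\eps$ and $2aD^2\le\eps^2/8$. Let $g=g_\rho$ be given by Theorem \ref{trap} with $a$ in place of $\eps$, and define $G$ with $\delta=\rho^3$. Proposition \ref{duality} applies for small $\rho$. None of the conditions on $\rho$ below depends on $\eta$.

Moving the mass of $\eta$ to nearest points of $O$ gives a measure $\eta_O=\sum_ow_o\delta_o$ with $\W_2(\eta,\eta_O)\le\eps/2$. Put $h=\sum_ow_oh_o$. By Theorem \ref{trap}\,(iii), the function $u=-\Delta h$ satisfies the hypothesis of Proposition \ref{duality}. Let $P$ be the resulting measure. As $G$ commutes with $\Delta$,
\begin{equation}\label{divdiv}
\int\big\langle(Gh)\,g+GP,\Hess_f\big\rangle\,\vd\vol=0,\qquad f\in C^\infty(M).
\end{equation}
Define
\[
p=Gh+\tr GP,\qquad Z=\int p\,\vd\vol\in[1,1+2a],\qquad\nu=\frac pZ\,\vol,\qquad\tau=\frac{(Gh)\,g+GP}p .
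\]
Both $p$ and $\tau$ are of class $C^2$, and $\tau$ is a Stein kernel of $\nu$ by \eqref{divdiv}. Since $Gh>0$ and $0\le GP\le(\tr GP)g$, we have $0<\tau\le\id$. Moreover,
\[
\int|\id-\tau|_\HS^2\,\vd\nu\le\int\tr(\id-\tau)\,\vd\nu=\frac{n-1}Z(\tr P)(M)\le2na .
\]
This proves (i).

By Laplacian comparison, the heat kernel at time $t$ has mean square displacement at most $2nt$. The Markov kernel $G$ therefore has mean square displacement at most $2nm\rho^6$. The density $h$ is supported within distance $\rho$ of $O$, so
\[
\W_2(\nu,\eta_O)^2\le\big(\rho+\sqrt{2nm}\,\rho^3\big)^2+2aD^2\le\eps^2/4
\]
for small $\rho$. This proves (ii).

Let $U$ be the $2\rho$-neighbourhood of $O$. By Markov's inequality, $\nu(U)\ge(1-2nm\rho^4)/Z\ge1/2$ for small $\rho$. On the other hand $\mu(U)\le C\rho^n$. Hence
\[
H(\nu\,|\,\mu)\ge\nu(U)\log\frac1{\mu(U)}-\log2\ge\frac n2\log\frac1\rho-C' .
\]
The Li--Yau inequality \cite{LY} states that $|\nabla w|^2/w-\Delta w\le nw/(2t)$ for positive solutions of the heat equation when $\Ric\ge0$. Integrating it gives $I(\e^{t\Delta}\nu_0\,|\,\mu)\le n/(2t)$ for every probability measure $\nu_0$. Now $\nu=G\nu_0$ with $\nu_0=(h\,\vol+\tr P)/Z$. By \eqref{G} and the convexity of $I$,
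\[
I(\nu\,|\,\mu)\le\frac1{n!}\int_0^\infty t^n\e^{-t}\frac n{2\delta^2t}\,\vd t=\frac1{2\rho^6}.
\]
Since $n/2\ge3/2>6/5$, assertion (iii) follows for small $\rho$.
\end{proof}

\begin{corollary}\label{sphere}
Let $n\ge3$ and $\eps>0$. Consider the metrics on $\Sp^n$ which have $\Ric\ge n-1$ and are $\eps$-close to $g_S$. There is no function $\Phi$ with $\Phi(0+)=0$ for which either of the inequalities
\[
\W_2(\nu,\mu)\le\Phi\big(S(\nu\,|\,\mu)\big),\qquad
H(\nu\,|\,\mu)\le\Phi\big(S(\nu\,|\,\mu)\big)\big(1+\log(1+I(\nu\,|\,\mu))\big)
\]
holds for all these metrics and all $\nu$ with positive $C^2$ density. The same is true with $S_+$ in place of $S$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to $g_0=\e^{-\eps/2}g_S$ and $K=n-1$, with a Dirac mass $\eta$ and with parameter tending to $0$. Then $S$ and $S_+$ tend to $0$. Both $\W_2(\nu,\mu)$ and $H/(1+\log(1+I))$ stay bounded away from $0$.
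\end{proof}

\begin{remark}
Since $S^2\log(1+I/S^2)\le S^2\log(1+S^{-2})+S^2\log(1+I)$, the corollary excludes the HSI inequality with any constants. Under $\Ric\ge K>0$ one always has the dimensional log-Sobolev inequality \cite[Section 6.8]{BGL}
\[
H(\nu\,|\,\mu)\le\frac n2\log\Big(1+\frac{I(\nu\,|\,\mu)}{nK}\Big),
\]
which is the HSI bound for the trivial kernel $\tau=0$. By Theorem \ref{main}, a kernel arbitrarily close to $\id$ in $L^2(\nu)$ improves the coefficient of $\log I$ by at most a dimensional factor. We do not claim a uniform lower bound on the eigenvalues of these kernels.
\end{remark}

\section{The HSI and WS inequalities: lower sectional bounds}

We return to a complete manifold with $\mu=\e^{-V}\vol$. Throughout this section,
\begin{equation}\label{hyp}
\Sec\ge-\kappa,\qquad\Hess_V\ge-\kappa',\qquad\Lambda:=n\kappa+\kappa',
\end{equation}
where $\kappa,\kappa'\ge0$. The probability measure $\nu=h\mu$ has $h\in C_b^1(M)$ and a finite second moment. The moment condition is automatic when $\Ric_V\ge K>0$.

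\begin{theorem}[WS and HSI inequalities]\label{positive}
Assume \eqref{hyp} and $\Ric_V\ge K>0$, and let $C=12+36\Lambda/K$. Then
\[
K\,\W_2(\nu,\mu)^2\le C\,S_+^2(\nu\,|\,\mu).
\]
If $0<S_+(\nu\,|\,\mu)<\infty$, then also
\[
H(\nu\,|\,\mu)\le C\,S_+^2(\nu\,|\,\mu)\log\Big(1+\frac{2I(\nu\,|\,\mu)}{CK\,S_+^2(\nu\,|\,\mu)}\Big).
\]
\end{theorem}

\begin{theorem}[Entropy bound]\label{logdet}
Assume that $\Sec\ge0$ and $\Hess_V\ge0$. Every positive definite Stein kernel $\tau$ of $\nu$ satisfies
\[
H(\nu\,|\,\mu)\le\int\big(\tr\tau-n-\log\det\tau\big)\,\vd\nu .
\]
\end{theorem}

For the proofs we transport $\nu$ to a truncation of $\mu$. Let $B$ be a closed ball, $\sigma=\mu(\,\cdot\,|B)$, $e_B=-\log\mu(B)$ and $W=\W_2(\nu,\sigma)$. We use the following standard facts from \cite{CMS} and \cite[Chapters 10, 11 and 14]{Villani}.
\begin{enumerate}[1.]
\item The optimal map is $T_1$, where $T_s(x)=\exp_x(-s\nabla\varphi(x))$ and
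\[
\varphi(x)=\inf_{y\in B}\big\{\tfrac12d(x,y)^2-\psi(y)\big\}
\]
for some $\psi$ bounded above. The function $\varphi$ is locally semiconcave and tends to $+\infty$ at infinity. For $\nu$-a.e.\ $x$ it has a Hessian in the sense of Alexandrov, the geodesic $c(s)=T_s(x)$ is minimizing, and the infimum is attained at $T_1(x)$. We write $r=r(x)$ for the length of $c$, so that $\int r^2\,\vd\nu=W^2$.
\item In a parallel frame along $c$, let $J$ be the matrix Jacobi field with $J(0)=\id$ and $J'(0)=-\Hess_\varphi$. For $\nu$-a.e.\ $x$ it is invertible on $[0,1]$. The matrix $U=J'J^{-1}$ is symmetric and solves $U'+U^2+R(\cdot,\dot c)\dot c=0$.
\item For each $s\in[0,1]$ we have $(T_s)_*\nu=h_s\mu$ and, $\nu$-a.e.,
\begin{equation}\label{jac}
\log h-\log h_s\circ T_s=\int_0^sy(t)\,\vd t,\qquad y(t):=\tr U(t)-\langle\nabla V,\dot c(t)\rangle .
\end{equation}
\end{enumerate}
Note that $\log h_1\circ T_1=e_B$. Write $L_\tau f=\langle\tau,\Hess_f\rangle-\langle\nabla V,\nabla f\rangle$ and $L=L_\id$. The first lemma allows us to use $\varphi$ as a test function.

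\begin{lemma}\label{ibp}
Let $\tau\ge0$ be a Stein kernel with $\tr\tau\in L^1(\nu)$ and $\kappa\tr\tau\in L^2(\nu)$. Then $L_\tau\varphi\in L^1(\nu)$ and $\int L_\tau\varphi\,\vd\nu\ge0$. If $I=I(\nu\,|\,\mu)<\infty$, then $L\varphi\in L^1(\nu)$ and $\int L\varphi\,\vd\nu\ge-W\sqrt I$.
\end{lemma}

\begin{proof}
Hessian comparison gives $\Hess_\varphi\le(1+\sqrt\kappa\,r)g$. By \eqref{hyp},
\[
-\langle\nabla V,\nabla\varphi\rangle=\langle\nabla V,\dot c(0)\rangle\le\langle\nabla V,\dot c(1)\rangle+\kappa'r^2\le r\sup_B|\nabla V|+\kappa'r^2 .
\]
So the positive parts of $L_\tau\varphi$ and $L\varphi$ are $\nu$-integrable.

The function $\varphi_b=\min\{\varphi,b\}-b$ is semiconcave and compactly supported. Using a partition of unity and mollifying in charts, we find $f_j\in C_0^\infty(M)$ with a common compact support, uniformly bounded gradients and Hessians uniformly bounded above. Their gradients and Hessians converge almost everywhere to those of $\varphi_b$. We have
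\[
\int L_\tau f_j\,\vd\nu=0,\qquad\int Lf_j\,\vd\nu=-\int\langle\nabla f_j,\nabla h\rangle\,\vd\mu\ge-\|\nabla f_j\|_{L^2(\nu)}\sqrt I .
\]
Since $\tau\ge0$, Fatou's lemma applies from above. When $\nu(\varphi=b)=0$, it gives
\[
\int_{\{\varphi<b\}}L_\tau\varphi\,\vd\nu\ge0,\qquad\int_{\{\varphi<b\}}L\varphi\,\vd\nu\ge-W\sqrt I .
\]
Now let $b\to\infty$.
\end{proof}

The second lemma replaces the Hessian estimate for the semigroup.

\begin{lemma}\label{riccati}
For $\nu$-a.e.\ $x$, every symmetric $\tau\ge0$ on $T_xM$ and every $s\in(0,1]$,
\[
y(s)\le-L_\tau\varphi+\frac32\Big(\frac{|\tau-\id|_\HS^2}s+s\Lambda r^2\Big).
\]
\end{lemma}

\begin{proof}
Put $k=\sqrt\kappa\,r$, $a=k\coth(ks)$ and $b=k/\sinh(ks)$, with $a=b=1/s$ if $k=0$. We have $U'+U^2\le k^2\id$. By Riccati comparison \cite{EH}, the solution of $\bar U'+\bar U^2=k^2\id$ with $\bar U(0)=U(0)$ exists on $[0,1]$ and dominates $U$. Solving this equation, we find
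\begin{equation}\label{Ubar}
A:=U(0)+a\,\id>0,\qquad U(s)\le a\,\id-b^2A^{-1}.
\end{equation}
Expanding $|\tau^{1/2}A^{1/2}-bA^{-1/2}|_\HS^2\ge0$ gives $\tr(\tau A)+b^2\tr A^{-1}\ge2b\tr\tau^{1/2}$. Hence
\begin{align*}
\tr U(s)-\tr\big(\tau U(0)\big)&\le a(n+\tr\tau)-2b\tr\tau^{1/2}\\
&=b\,|\tau^{1/2}-\id|_\HS^2+(a-b)\big(2n+\tr(\tau-\id)\big)\\
&\le\frac{|\tau-\id|_\HS^2}s+snk^2+\sqrt n\,k\,|\tau-\id|_\HS .
\end{align*}
Here we used $b\le1/s$ and $0\le a-b=k\tanh(ks/2)\le\min\{k,k^2s/2\}$. The last term is at most half the sum of the other two. It remains to add the inequality $-\langle\nabla V,\dot c(s)\rangle\le\langle\nabla V,\nabla\varphi\rangle+s\kappa'r^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Fix a Stein kernel $\tau\ge0$ with $S^2:=\int|\tau-\id|_\HS^2\,\vd\nu<\infty$, and let $Y(s)=\int y(s)\,\vd\nu$. By the two lemmas,
\begin{equation}\label{Y}
Y(s)\le\frac32\Big(\frac{S^2}s+s\Lambda W^2\Big).
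\end{equation}
Also $y'=-|U|_\HS^2-\Ric_V(\dot c,\dot c)\le-Kr^2$. For $0<s<1$, \eqref{jac} therefore gives
\[
\log h_s\circ T_s-e_B=\int_s^1y(t)\,\vd t\le(1-s)y(s)-\frac K2(1-s)^2r^2 .
\]
Integrate against $\nu$ and use $H(h_s\mu\,|\,\mu)\ge0$ together with \eqref{Y}. As $B$ increases to $M$, we have $e_B\to0$ and $W\to W_0:=\W_2(\nu,\mu)$. We obtain
\[
\big(K-s(K+3\Lambda)\big)W_0^2\le3S^2/s .
\]
The choice $s=s_0:=K/(2K+6\Lambda)=6/C$ yields $KW_0^2\le CS^2$.

For the entropy we may assume $I=I(\nu\,|\,\mu)<\infty$. Since $y$ is nonincreasing and $y(0)=-L\varphi$, Lemma \ref{ibp} gives $Y(s)\le W\sqrt I$. Thus
\[
H(\nu\,|\,\mu)-e_B=\int_0^1Y(s)\,\vd s\le\int_0^1\min\big\{W\sqrt I,\,Y(s\wedge s_0)\big\}\,\vd s .
\]
Insert \eqref{Y} and let $B$ increase to $M$. For $s\le s_0$, the inequality already proved and $6s_0\Lambda\le K$ give $s\Lambda W_0^2\le S^2/s$. The second entry of the minimum is therefore bounded in the limit by $3S^2/(s\wedge s_0)\le CS^2/(2s)$. The first is bounded by $I/K$, because of \eqref{BE}. Using $\min\{\alpha,\beta/s\}\le2\alpha\beta/(\beta+\alpha s)$, we conclude that
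\[
H(\nu\,|\,\mu)\le\int_0^1\min\Big\{\frac IK,\frac{CS^2}{2s}\Big\}\,\vd s\le CS^2\log\Big(1+\frac{2I}{CKS^2}\Big).
\]
Both assertions follow by letting $S$ decrease to $S_+(\nu\,|\,\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{logdet}]
We may assume that the integral is finite, so that $\tr\tau\in L^1(\nu)$. For $k=0$, \eqref{Ubar} says that $\id+U(0)>0$ and $U(s)\le U(0)(\id+sU(0))^{-1}$. By \eqref{jac} and the convexity of $V$,
\[
\log h-e_B\le\log\det(\id-\Hess_\varphi)+\langle\nabla V,\nabla\varphi\rangle .
\]
As in Serre's proof of compensated integrability \cite{Serre}, we now compare the determinant and the trace of a product. The inequality $\log\det(\tau A)\le\tr(\tau A)-n$ with $A=\id-\Hess_\varphi$ gives
\[
\log h-e_B\le\tr\tau-n-\log\det\tau-L_\tau\varphi .
\]
Integrate against $\nu$, apply Lemma \ref{ibp}, and let $B$ increase to $M$.
\end{proof}

\begin{remark}
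If $R$ is bounded and $\Ric_V\ge K$, then \eqref{hyp} holds. For nonnegative kernels, Theorem \ref{positive} thus covers the manifolds with bounded curvature treated in \cite{CTW}, with different constants. We make no claim under \eqref{hyp} about kernels of variable sign. On a surface, $\Ric\ge K$ means $\Sec\ge K$, so Theorem \ref{positive} also shows that the restriction $n\ge3$ in Theorem \ref{main} is necessary.
\end{remark}

\begin{remark}
The constant $1$ in Theorem \ref{logdet} is optimal. On the circle with $V$ constant and $h>0$, the function $\tau=1/h$ is a Stein kernel and gives equality. The sectional curvature cannot be replaced by the Ricci curvature, whatever the constant. Indeed, by \eqref{divdiv}, the measure $(Gh)\vol$ from the proof of Theorem \ref{main} has the kernel $\id+GP/Gh$. For this kernel the integral in Theorem \ref{logdet} is at most $2a$, whereas the entropy tends to infinity as $\rho\to0$.
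\end{remark}

\end{document}
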